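\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\ird}{\int_{\R^2}}
\setlist[enumerate]{label=(\roman*)}

\title[Modified Schr\"odinger-Chern-Simons equations with $p\le5$]{Ground states and multi-ring standing waves of modified Schr\"odinger-Chern-Simons equations with $1<p\le5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A modified Schr\"odinger equation with a Chern-Simons gauge field is known to have a radial ground state when the exponent $p$ exceeds $5$. We treat all the remaining exponents. For $p=5$ we find the exact range of the coupling constant $q$ in which solutions exist. For $1<p<5$ we obtain ground states and locate the largest possible coupling within a factor $10$. We also show that there are at least $cq^{-1/2}$ positive radial solutions as $q\to0$, at every frequency if $3\le p<5$ and at small frequencies if $1<p<3$.
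\end{abstract}

\maketitle

\section{Introduction}

This paper deals with radial solutions of
\begin{equation}\label{eq}
\begin{split}
&-\Delta u+\omega u-\mu u\Delta u^2+q\frac{h_u^2(|x|)}{|x|^2}(1+\mu u^2)u\\
&\qquad+q\Big(\int_{|x|}^\infty\frac{h_u(s)}{s}\big(2+\mu u^2(s)\big)u^2(s)\,ds\Big)u=\lambda|u|^{p-1}u\quad\hbox{in }\R^2,
\end{split}
\end{equation}
where $\omega,\mu,q,\lambda>0$, $p>1$ and $h_u(s)=\int_0^sru^2(r)\,dr$.

Equation \eqref{eq} was derived by d'Avenia, Pomponio and Watanabe \cite{DPW}. They found a positive radial ground state for $p>5$, and excluded nontrivial solutions for $1<p<5$ and large $\omega$. They left open existence and multiplicity for $1<p<5$, and did not treat $p=5$. Their approach was extended to potentials and general nonlinearities in \cite{XZ}. We know of no existence result for \eqref{eq} with $p\le5$.

More is known when $\mu=0$, where the dividing exponent is $3$. Byeon, Huh and Seok \cite{BHS} obtained solutions for $p>3$ and a threshold in $\lambda$ for $p=3$. For $1<p<3$, Pomponio and Ruiz \cite{PR} computed the frequency at which the energy ceases to be bounded below. They found two positive solutions just above it, and one for almost every smaller frequency. For small $q$, many possibly sign-changing solutions were found in \cite{CDPS}. The case $\omega=0$ is studied in \cite{AP,MP}.

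To state our results, we put
\[
\theta=\frac{p-1}2,\qquad \kappa=\frac{2\lambda}{p+1},\qquad a(t)=1+2\mu t^2,\qquad K(t)=t^2+\frac\mu2t^4 .
\]
As in \cite{DPW}, solutions are weak solutions in $\X=\{u\in H^1_r(\R^2):u^2\in H^1(\R^2)\}$. A \emph{radial ground state} is a nontrivial solution whose energy
\[
I(u)=\frac12\ird\Big[a(u)|\nabla u|^2+\omega u^2+q\frac{h_u^2(|x|)}{|x|^2}K(u)-\kappa|u|^{p+1}\Big]dx
\]
is least among all nontrivial solutions. Define $q_0$ by
\begin{equation}\label{q0}
\sqrt{q_0}=\sup_{t>0}\frac{\kappa t^{p-1}-\omega}{K(t)}.
\end{equation}
Then $q_0=\infty$ exactly in the range $p>5$ of \cite{DPW}.

\begin{theorem}\label{t1}
Assume that $p=5$, so that $q_0=(2\lambda/3\mu)^2$. For every $\omega>0$, \eqref{eq} has a positive radial ground state if $q<q_0$, and no nontrivial solution if $q\ge q_0$.
\end{theorem}

\begin{theorem}\label{t2}
Assume that $1<p<5$ and let $\omega,\mu,\lambda>0$. There is $q_*\in(q_0/4,q_0]$ such that \eqref{eq} has
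\begin{enumerate}
\item no nontrivial solution if $q\ge\frac52q_0$;
\item a positive radial ground state and a second positive solution if $q_0/4<q\le q_*$;
\item a positive solution for almost every $q\in(0,q_*)$, and for every sufficiently small $q$.
\end{enumerate}
\end{theorem}

Our main result says that for $p<5$ the number of \emph{positive} solutions is unbounded.

\begin{theorem}\label{t3}
Assume that $1<p<5$ and let $\mu,\lambda>0$.
\begin{enumerate}
\item There is $\omega_*\in(0,\infty]$, with $\omega_*=\infty$ if $p\ge3$, with the following property. For each $\omega<\omega_*$ there is $c>0$ such that \eqref{eq} has at least $c\,q^{-1/2}$ positive radial solutions for every small $q$.
\item If $p<3$, then for each $q>0$ there is $c>0$ such that \eqref{eq} has at least $c\,\omega^{-\frac{3-p}{p-1}}$ positive radial solutions for every small $\omega$.
\end{enumerate}
These solutions have negative energy and, as functions of $|x|$, pairwise different numbers of local maxima.
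\end{theorem}

The bound $p<5$ is optimal for this statement, since for $p\ge5$ all nontrivial solutions have positive energy; see \eqref{posen}. Part (ii) confirms, for $p<3$, the multiplicity at small frequencies anticipated in \cite{DPW}. In contrast, for $p<5$ one has $q_0\to0$ as $\omega\to\infty$ and also as $\mu\to\infty$. So Theorem \ref{t2}(i) contains \cite[Theorem 1.2]{DPW}, and it disproves the existence for large $\mu$ suggested in \cite[Remark 5.3]{DPW}.

For $p<5$ we do not determine the exact set of $q$ for which solutions exist. In particular we do not remove the null set in Theorem \ref{t2}(iii). Nor do we know whether $\omega_*=\infty$ is possible for all $p<3$.

Theorems \ref{t1} and \ref{t2} are variational, and are modelled on the results of \cite{BHS,PR}. The explicit limit profiles of \cite{PR} are not available here, and we replace them by an inequality on annuli. Theorem \ref{t3} is proved by shooting and averaging. Its solutions are trains of about $q^{-1/2}$ concentric rings. Counting oscillating positive solutions through an adiabatic invariant is an idea of Felmer, Mart\'inez and Tanaka \cite{FMT}, who treat a prescribed potential on the line. The averaging is in the spirit of Whitham's modulation theory and of Neishtadt's work on separatrix crossing. In \eqref{eq} the rings generate the potential themselves, and the frequency is an output of the construction. The key point is to show that the number of rings can vary while the frequency stays fixed.

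Section \ref{s2} collects preliminary facts. Sections \ref{s3}, \ref{s4} and \ref{s5} contain the proofs of the three theorems. The letters $c$ and $M$ denote positive constants that may change from line to line.

\section{Variational framework and preliminaries}\label{s2}

For $u\in\X$ we write
\begin{gather*}
A=\ird|\nabla u|^2,\qquad B=\ird u^2,\qquad C=\ird u^2|\nabla u|^2,\\
D=\ird\frac{h_u^2}{|x|^2}u^2,\qquad E=\ird\frac{h_u^2}{|x|^2}u^4,\qquad F=\ird|u|^{p+1},
\end{gather*}
and $\G=A+2\mu C$, $\RR=D+\frac\mu2E$. Thus $2I=\G+\omega B+q\RR-\kappa F$.

By \cite[Proposition 3.2, Lemma 3.4]{DPW}, every solution is of class $C^2$, decays exponentially, and satisfies
\begin{gather}
\omega B+2q\RR=\kappa F,\label{poh}\\
\Gamma(u):=A+qD+\mu(4C+qE)-\theta\kappa F=0.\label{vir}
\end{gather}
Here \eqref{poh} is the Pohozaev identity and \eqref{vir} is the Nehari identity minus \eqref{poh}. The proofs also cover $q=0$. In particular, solutions satisfy
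\begin{equation}\label{posen}
4I(u)=4I(u)-\Gamma(u)=A+qD+2\omega B+(\theta-2)\kappa F .
\end{equation}
Next, $\ird u^4\le2\sqrt{AD}$ and $\ird u^6\le4\sqrt{CE}$ on $\X$, by \cite[Proposition 2.4]{BHS} and \cite[Proposition 5.2]{DPW}. Hence, for all $k>0$,
\begin{equation}\label{bog}
A+kD\ge\sqrt k\ird u^4,\qquad 4C+kE\ge\sqrt k\ird u^6 .
\end{equation}

We use the change of variables of \cite{CJ,LWW1}. Let $f$ be the inverse of $t\mapsto\int_0^t\sqrt{a}$. If $u=f(v)$, then $|\nabla v|^2=a(u)|\nabla u|^2$ and $u^2\le v^2\le a(u)u^2$. So $f$ maps $H^1_r(\R^2)$ bijectively onto $\X$, and bounds on $\|v\|_{H^1}$ are equivalent to bounds on $\G+B$. Put $J(v)=I(f(v))$, and let $J^+$ be obtained by replacing $F(u)$ with $F(u_+)$.

\begin{lemma}\label{dual}
The functionals $J$ and $J^+$ are $C^1$ and weakly lower semicontinuous on $H_r^1(\R^2)$. Moreover:
\begin{enumerate}
\item critical points of $J$ give solutions of \eqref{eq}, which are positive if they are nonnegative and nontrivial, and nontrivial critical points of $J^+$ give positive solutions;
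\item $J^+(v)\ge J(v)\ge c\|v\|_{H^1}^2$ on a ball around $0$ that does not depend on $q\ge0$;
\item bounded Palais-Smale sequences have convergent subsequences, even if $q$ and $\lambda$ vary along the sequence in a bounded set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_1=h_u^2/|x|^2$ and $V_2=2\int_{|x|}^\infty h_uK(u)s^{-1}ds$. These are bounded in terms of $\|u\|_{H^1}$ by the proof of \cite[Lemma 3.1]{DPW}. Since $h_u\le B$, it follows that $V_1+V_2\le M(1+|x|^2)^{-1}$ on bounded sets. Differentiability is standard, and
\[
J'(v)[\varphi]=\ird(\nabla v\cdot\nabla\varphi+\omega v\varphi)+\ird\Big[\omega\big(ff'(v)-v\big)+\big(qV_1(1+\mu u^2)+qV_2-\lambda|u|^{p-1}\big)ff'(v)\Big]\varphi .
\]
We have $|ff'(v)|\le|v|$ and $|ff'(v)-v|\le M|v|^3$, which gives (ii). If $v_n\rightharpoonup v$, the second integral in $J'(v_n)[v_n-v]$ tends to $0$, because $H^1_r$ embeds compactly in $L^2_{\rm loc}$ and in $L^s$ for $2<s<\infty$. This gives (iii). The same embeddings and Fatou's lemma give the semicontinuity. Finally, (i) follows by testing with $\sqrt{a(u)}\varphi$ and with $v_-$, and from the strong maximum principle.
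\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

Let $p=5$ and $\Lambda(u)=\frac{2\lambda}3F-\mu(4C+qE)$, so that $\Gamma=A+qD-\Lambda$. For $u_t(x)=tu(tx)$ we have
\begin{equation}\label{fib}
I(u_t)=\frac\omega2B+\frac{t^2}2(A+qD)-\frac{t^4}4\Lambda(u),\qquad \Gamma(u_t)=t\frac{d}{dt}I(u_t).
\end{equation}
All nontrivial solutions lie in $\mathcal M=\{u\in\X\setminus\{0\}:\Gamma(u)=0\}$.

\begin{lemma}\label{nonempty}
The set $\mathcal M$ is nonempty if and only if $q<q_0$.
\end{lemma}

\begin{proof}
By \eqref{fib}, $\mathcal M\ne\emptyset$ if and only if $\Lambda$ takes a positive value. By \eqref{bog}, $\Lambda\le(\frac{2\lambda}3-\mu\sqrt q)F$. The function $u=\sqrt8\,q^{-1/4}(1+r^2)^{-1}$ satisfies $2uu'+\sqrt q\,h_uu^2/r=0$. Squaring and integrating by parts gives $4C+qE=\sqrt qF$, so equality holds for this function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
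By Lemma \ref{nonempty} we may assume $q<q_0$. Let $\{u_n\}$ be a minimizing sequence for $\sigma=\inf_{\mathcal M}I$. On $\mathcal M$ we have $4I=A+qD+2\omega B$. So $\{u_n\}$ is bounded in $H^1$, and then $\Gamma(u_n)=0$ bounds $C(u_n)$. The Gagliardo-Nirenberg inequality gives $A\le\Lambda\le MA^2B$ on $\mathcal M$, whence $\Lambda(u_n)\ge A(u_n)\ge c$.

Along a subsequence, $u_n\rightharpoonup u$ and $u_n^2\rightharpoonup u^2$ in $H^1$. The term $F$ passes to the limit and the others are lower semicontinuous. Hence $\Lambda(u)\ge c$, and $u_t\in\mathcal M$ for some $t>0$. By \eqref{fib},
\[
I(u_t)\le\liminf I((u_n)_t)\le\liminf I(u_n)=\sigma .
\]
Thus $\sigma$ is attained by a nonnegative function, which we call $u$ again.

We conclude by the deformation argument used in \cite{LWW2,DPW}. Let $v_t=f^{-1}(u_t)$, and suppose that $J'(v_1)[\varphi]<0$ for some $\varphi$. For small $\delta$, consider the path $v_t+(\delta-|t-1|)\varphi$, $|t-1|\le\delta$. It avoids $0$, and $J<\sigma$ on it, since $I(u_t)<\sigma$ for $t\ne1$. The continuous function $\Gamma\circ f$ has opposite signs at its ends. So the image of the path under $f$ meets $\mathcal M$, a contradiction. By Lemma \ref{dual}, $u$ is a positive solution, and hence a radial ground state.
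\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

In this section $1<p<5$. The supremum in \eqref{q0} is attained, and it is convex, hence continuous, in $\omega$. By \eqref{bog} and \eqref{q0},
\begin{equation}\label{pt}
\G+q\RR\ge\sqrt q\ird u^2K(u),\qquad \kappa|t|^{p+1}\le\omega t^2+\sqrt{q_0}\,t^2K(t).
\end{equation}
So $I\ge0$ for $q\ge q_0$. On thin annuli the first inequality gains a factor close to $2$.

\begin{lemma}\label{ann}
If $u\in\X$ is supported in $\{R\le|x|\le R+L\}$, then
\[
2\sqrt q\ird u^2K(u)\le(1+L/R)(\G+q\RR).
\]
\end{lemma}

\begin{proof}
Consider the measure $dh=ru^2dr$. Let $n(\tau)$ be the measure of $\{u^2>\tau\}$, and put $\Theta(\rho)=\int_0^\rho(1+\mu\tau)n(\tau)\,d\tau$. The function $\Theta(u^2(r))$ vanishes at $R$ and $R+L$, and its maximum is $\int K(u)\,dh$. Since $(1+\mu u^2)^2u^2\le a(u)K(u)$, we get
\[
\int K(u)\,dh\le\frac12\int|(\Theta(u^2))'|\,dr\le\Big(\int a(u)u'^2r\,dr\Big)^{1/2}\Big(\frac1{R^2}\int\beta\,n(u^2)^2\,dh\Big)^{1/2},
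\]
where $\beta=1+\mu u^2/2$. By symmetry in the three variables,
\[
\int\beta\,n(u^2)^2dh\le\frac13\iiint\min_i\beta(r_i)\,dh(r_1)\,dh(r_2)\,dh(r_3)\le\int\beta\,h_u^2\,dh\le\frac{(R+L)^2}{2\pi}\RR .
\]
Hence $\ird u^2K(u)\le(1+L/R)\sqrt{\G\RR}$, which implies the claim.
\end{proof}

\begin{lemma}\label{coer}
If $q>q_0/4$, then $J$ and $J^+$ are coercive.
\end{lemma}

\begin{proof}
Choose $\omega'<\omega$ so that the corresponding value $q_0'$ in \eqref{q0} is less than $4q$. Put $\mathcal N=\G+B+q\RR$. By \eqref{bog}, $\ird(u^4+u^6+|u|^{p+1})\le M\mathcal N$.

Let $L$ be large and $R=L^2$. For $y\in[R,R+L]$ set $d(x)=\operatorname{dist}(|x|,y+L\mathbb Z)$. By averaging in $y$, we can choose $y$ such that
\[
\int_{\{d<1\}}\big(a(u)|\nabla u|^2+a(u)u^2+|u|^{p+1}\big)\le M\mathcal N/L .
\]
For $j\ge0$, let $u_j$ be the restriction of $\min\{1,d\}u$ to $\{y+jL\le|x|\le y+(j+1)L\}$. Then $\sum\G(u_j)\le\G(u)+M\mathcal N/L$ and $\sum\RR(u_j)\le\RR(u)$. Since $p+1<6$, we also have $\int_{|x|<y}|u|^{p+1}\le\mathcal N/L+M_L$. Apply to each $u_j$ the second inequality of \eqref{pt}, with $\omega'$, and then Lemma \ref{ann}. This gives
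\[
\kappa F\le\omega'B+\Big(1+\frac1L\Big)\sqrt{\frac{q_0'}{4q}}\,(\G+q\RR)+\frac{M\mathcal N}L+M_L ,
\]
with $M$ independent of $L$. For large $L$ we obtain $I\ge c\mathcal N-M_L$.
\end{proof}

\begin{lemma}\label{neg}
If $q=q_0/4$, then $\inf_\X I<0$.
\end{lemma}

\begin{proof}
Let $u=\alpha(1-|x|^2/R^2)_+$, with $R$ chosen so that $h_u(\infty)=\alpha^2R^2/6=3/\sqrt q$. Direct integration gives
\[
A+qD=\Big(\frac13+\frac{293}{560}\Big)\sqrt q\,\alpha^2B,\qquad 4C+qE=\Big(\frac29+\frac{437}{1680}\Big)\sqrt q\,\alpha^4B .
\]
The two coefficients are less than $1$ and $\frac12$ respectively. The mean of $\log(u/\alpha)$ with respect to $u^2dx/B$ is $-\frac13$. So Jensen's inequality gives $F/B\ge(\alpha e^{-1/3})^{p-1}>(\alpha/\sqrt2)^{p-1}$. Take $\alpha=\sqrt2\,t$, where $t$ attains \eqref{q0}. Then
\[
2I(u)/B<\omega+2\sqrt q\,K(t)-\kappa t^{p-1}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
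(i) Let $u$ be a solution. Adding twice \eqref{poh} to \eqref{vir} and using \eqref{bog}, we find
\[
\ird u^2\Big[\omega+\frac{\sqrt{5q}}2u^2+\frac{\sqrt{3q}}2\mu u^4-\Big(1+\frac\theta2\Big)\kappa|u|^{2\theta}\Big]\le0 .
\]
Where $u\neq0$, \eqref{q0} with $t=e^{1/4}|u|$ gives
\[
\Big(1+\frac\theta2\Big)\kappa|u|^{2\theta}<\kappa t^{2\theta}\le\omega+\sqrt{q_0}\Big(\sqrt e\,u^2+\frac e2\mu u^4\Big).
\]
Since $\frac52>\max\{4e/5,e^2/3\}$, we conclude that $u=0$ if $q\ge\frac52q_0$.

(ii) Let $q_*=\sup\{q:\inf I<0\}$. By \eqref{pt} and Lemma \ref{neg}, $q_0/4<q_*\le q_0$. For $q_0/4<q<q_*$, Lemmas \ref{dual} and \ref{coer} give a positive global minimizer, with negative energy. As $q\uparrow q_*$ these minimizers stay bounded, because $J$ increases with $q$. By Lemma \ref{dual}(ii) and (iii), a subsequence converges to a nontrivial global minimizer for $q=q_*$, with zero energy. In both cases the minimizer is a radial ground state. As $J^+$ satisfies the Palais-Smale condition, the mountain pass theorem gives another positive solution, with positive energy.

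(iii) We use Jeanjean's form \cite[Theorem 1.1]{Je} of Struwe's monotonicity trick. Let $\mathcal A$ and $\mathcal B\ge0$ be $C^1$ functionals, with $\mathcal A$ coercive. Suppose that, for all $\tau$ in an interval of $(0,\infty)$, the minimax level of $\mathcal A-\tau\mathcal B$ between two fixed points exceeds its values at these points. Then for almost every $\tau$ there is a bounded Palais-Smale sequence at that level.

Write $J_q^+=J^+_{q_0}-\frac12(q_0-q)\RR\circ f$. The theorem applies for $q\in(0,q')$, for any $q'<q_*$. With Lemma \ref{dual}, it gives a positive solution for almost every $q<q_*$.

For small $q$ we truncate the nonlocal term, following \cite{CDPS}. Take $\Psi\in C^1$ with $0\le\Psi'\le1$, $\Psi(s)=s$ for $s\le1$ and $\Psi'(s)=0$ for $s\ge2$. For $\tau\in[\kappa/2,\kappa]$, the functional
\[
\G+\omega B+\Psi(q\RR)-\tau F(u_+),\qquad u=f(v),
\]
has a mountain pass level in an interval $[c,M]$ independent of $q$ and $\tau$. For almost every $\tau$ there is a critical point at this level. It solves \eqref{eq} with $\tau$ and $q'=q\Psi'(q\RR)$ in place of $\kappa$ and $q$, and $q'\RR\le2$. By \eqref{poh} the level equals $\G+\Psi(q\RR)-2q'\RR$, so $\G$ is bounded. Then \eqref{vir} bounds $F$, and \eqref{poh} bounds $B$. Letting $\tau\to\kappa$, we get a nontrivial critical point for $\tau=\kappa$, bounded independently of $q$. For small $q$ it satisfies $q\RR<1$, and so it solves \eqref{eq}.
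\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s5}

Put $\e=\sqrt q$, $z=\e h_u/r$ and $W=\omega+qV_2$. Then \eqref{eq} becomes
\begin{equation}\label{ode}
\begin{cases}
a(u)(u''+u'/r)+2\mu uu'^2=Wu+z^2(1+\mu u^2)u-\lambda|u|^{p-1}u,\\
z'=\e u^2-z/r,\qquad W'=-2\e zK(u),
\end{cases}
\end{equation}
with $u'(0)=z(0)=0$ and $W(\infty)=\omega$. We define
\[
g(\rho)=W+z^2+\frac\mu2z^2\rho-\kappa\rho^\theta,\qquad P(u)=u^2g(u^2),\qquad H=\frac12\big(a(u)u'^2-P(u)\big),
\]
and $\xi=\e r$, $h=\xi z$. The vector $X=(\xi,h,W,H)$ varies slowly:
\begin{equation}\label{slow}
X'=\e\Big(1,\ \xi u^2,\ -2zK(u),\ \frac{z^2K(u)-a(u)u'^2}{\xi}\Big).
\end{equation}
In this section $\mu=0$ is allowed when $p<3$.

\subsection{The averaged system}

Freeze $(W,z)$ and drop the term $u'/r$ in \eqref{ode}. Then $H$ is conserved. Let $\mathcal D$ be the open set of $(W,z)\in(0,\infty)\times\R$ for which $g$ has a first positive zero $\rho_+$ and this zero is simple. The function $(\rho g)'$ is convex or concave. So $P$ has only one critical point in $(0,\sqrt{\rho_+})$, a nondegenerate maximum, with value $P_{\max}$. Put
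\[
\mathcal O=\{(W,z,H):(W,z)\in\mathcal D,\ -P_{\max}/2<H\le0\}.
\]
Each point of $\mathcal O$ determines a positive orbit with $u^2\le\rho_+$. It is periodic, of period $T$, if $H<0$, and homoclinic to $0$ if $H=0$. Integrating over a period, or over $\R$, we set
\[
m=\int u^2dr,\qquad k=\int K(u)\,dr,\qquad S=\int a(u)u'^2dr .
\]
Their values at $H=0$ are
\begin{equation}\label{hom}
(m_0,k_0,S_0)=\int_0^{\rho_+}\Big(1,\ 1+\frac{\mu\rho}2,\ g(\rho)\Big)\sqrt{\frac{1+2\mu\rho}{g(\rho)}}\,d\rho .
\end{equation}

\begin{lemma}\label{sep}
The functions $T,m,k,S$ are smooth for $H<0$, and
\begin{equation}\label{dS}
dS=T\,dH+\tfrac12m\,dW+zk\,dz .
\end{equation}
As $H\uparrow0$, locally uniformly in $\mathcal D$, we have $T\to\infty$ and $T+|\nabla_{W,z}T|=O(|\log|H||)$, while $(m,k,S)\to(m_0,k_0,S_0)$ together with the first derivatives in $(W,z)$.
\end{lemma}

\begin{proof}
Formula \eqref{dS} follows by differentiating $S=2\int\sqrt{a(2H+P)}\,du$. The larger turning point stays simple at $H=0$, so only the part of the orbit near $u=0$ needs attention. There we use the variable $y=\sqrt{P(u)}$. The functions $y_u>0$ and $uy_{uu}$ are continuous up to $u=0$, and $\nabla_{W,z}y=O(u)$. So this part contributes
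\[
\int_{\sqrt{2|H|}}^{y_0}\frac{\phi(y;W,z)}{\sqrt{y^2-2|H|}}\,dy
\]
to $T$, where $\phi>0$ and $\nabla_{W,z}\phi$ are continuous up to $y=0$. For $m$, $k$ and $S$ there is an additional factor, which is $O(y^2)$ together with its derivatives in $(W,z)$. The assertions follow.
\end{proof}

Summing \eqref{slow} over one oscillation leads to the averaged system
\begin{equation}\label{avg}
\dot X=\Phi(X):=\Big(T,\ \xi m,\ -2zk,\ \frac{z^2k-S}\xi\Big),\qquad X(0)=(t,0,b,0),
\end{equation}
where $z=h/\xi$. Its time $s$ stands for $\e$ times the number of oscillations. As $t\to\infty$, with $Y=tH$, it will reduce to
\begin{equation}\label{thin}
\dot z=m_0,\qquad\dot W=-2zk_0,\qquad\dot Y=z^2k_0-S_0,\qquad(z,W,Y)(0)=(0,b,0).
\end{equation}
We call $b>0$ \emph{admissible} if the solution of \eqref{thin} stays in $\mathcal D$ up to a first positive zero of $Y$, and $\dot Y>0$ there. We denote by $w_0(b)$ the value of $W$ at that time. The admissible values form an open set, on which $w_0$ is continuous and $w_0(b)<b$.

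\begin{lemma}\label{adm}
There is $\omega_*\in(0,\infty]$ such that, for each $\omega\in(0,\omega_*)$, some interval $[b_1,b_2]$ of admissible values satisfies $w_0(b_1)<\omega<w_0(b_2)$. One can take $\omega_*=\infty$ if $p<3$ and $\mu=0$, and also if $3\le p<5$ and $\mu>0$.
\end{lemma}

\begin{proof}
By \eqref{dS}, $S_0$ is constant along \eqref{thin}.

\textbf{Case 1:} $\theta<1$. If $\mu=0$, then $W+z^2=b$ and $m_0=k_0$ are constant, and \eqref{hom} gives $S_0/m_0=\theta b/(2+\theta)$. So $Y$ has a simple zero when $z^2=3S_0/m_0$. Every $b$ is admissible, with $w_0(b)=2b(1-\theta)/(2+\theta)>0$.

If $\mu>0$, scaling reduces the pair $(b,\mu)$ to $(1,\mu b^{1/\theta})$. By continuity in $\mu$, all $b$ in some interval $(0,b_2]$ are admissible. We take $\omega_*=w_0(b_2)$ and $b_1=\omega$.

\textbf{Case 2:} $1\le\theta<2$ and $\mu>0$. Define $y\in[0,1)$ by $\mu z^2/2=\kappa y\rho_+^{\theta-1}$. Then
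\[
g(\rho_+x)=\kappa\rho_+^\theta G_y(x),\qquad G_y(x)=1-x^\theta-y(1-x).
\]
Substitute $\rho=\rho_+x$ in \eqref{hom}. We see that $S_0$ increases with $\rho_+$ and decreases with $y$, while $k_0$ increases with both. Since $z$ increases and $S_0$ is constant, $\rho_+$ and $y$ both increase along \eqref{thin}. Hence $\dot Y$ is strictly increasing, and a positive zero of $Y$ is automatically simple. Also $\kappa\rho_+^\theta\ge b$.

The solution exists until $W$ reaches any given level in $(0,b)$. Indeed $W+z^2$ is nonincreasing. If $\theta>1$, then $\mathcal D=\{W>0\}$. If $\theta=1$, then $W+z^2=\kappa\rho_+(1-y)$ and $S_0\ge c\rho_+\sqrt{W}$, so $y$ stays away from $1$. In both cases $(W,z)$ remains in a compact subset of $\mathcal D$ while $W$ is above the given level, and $\dot z\ge c$ there.

We claim that large values of $b$ are admissible, with $w_0(b)\ge cb$. Multiply the frozen equation by $u$, integrate, and eliminate $\int u^{p+1}$ by means of $H=0$. The result is
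\[
\theta Wm_0=(\theta+3)S_0+(1-\theta)z^2k_0-\int u'^2dr-z^2m_0 .
\]
The function $G_y$ is concave and nonnegative, so $G_y(x)\ge\min\{x,1-x\}\max G_y$. We use this in \eqref{hom} and in $\int u'^2dr=\int_0^{\rho_+}\sqrt{g/(1+2\mu\rho)}\,d\rho$. It gives
\[
m_0\le\eta k_0,\qquad\int u'^2dr\le\eta S_0,\qquad S_0/m_0\ge cb\max G_y,
\]
with $\eta=Mb^{-1/\theta}$. Therefore
\[
\theta\frac d{ds}(Wz)=\theta(Wm_0-2z^2k_0)\ge(4-2\theta-2\eta)S_0-(3\theta-1+\eta)\dot Y .
\]
Since $\theta<2$, for large $b$ we obtain $Wz\ge c\int_0^z(S_0/m_0)\,dz$ as long as $Y\le0$. If $\theta>1$, then $G_y\ge x-x^\theta$. If $\theta=1$, then $y<1$ is proportional to $z^2$, so $\max G_y=1-y\ge\frac34$ on the first half of $[0,z]$. In both cases $W\ge cb$ as long as $Y\le0$. This proves the claim.

Choose an admissible $b_2$ with $w_0(b_2)>\omega$. Let $b_1\ge\omega/2$ be the infimum of those $b$ for which $[b,b_2]$ consists of admissible values with $w_0>\omega/2$. The solution starting from $b_1$ exists until $W=\omega/4$. By continuous dependence, its component $Y$ returns to zero before that time. So $b_1$ is admissible, and openness gives $w_0(b_1)=\omega/2$.
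\end{proof}

From now on $\omega$ and $[b_1,b_2]$ are fixed as in Lemma \ref{adm}.

\begin{lemma}\label{orb}
There is $t_0$ such that, for $b\in[b_1,b_2]$ and $t\ge t_0$, problem \eqref{avg} has a unique solution on an interval $[0,\nu]$, with $H<0$ in $(0,\nu)$ and $H(\nu)=0<\dot H(\nu)$. The quantities
\[
\nu,\qquad w=W(\nu),\qquad N=h(\nu),\qquad\sigma=tS_0(b,0),\qquad Z=\int_0^\nu\xi HT\,ds
\]
are $C^1$ functions of $(b,t)$. As $t\to\infty$, $w\to w_0(b)$ and $Z\to-\infty$ uniformly in $b$. Moreover
\begin{equation}\label{dZ}
dZ=\sigma\,d\nu+\tfrac12N\,dw .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(s)=\int_0^s\xi HT$. Near a point where $H=0$ and $z^2k_0\ne S_0$, take $H$ as the independent variable. By Lemma \ref{sep}, the right-hand side of the resulting system for $(\xi,h,W,s,\zeta)$ is $C^1$ in the unknowns. It is bounded, together with these derivatives, by the integrable function $M|\log|H||$. Carath\'eodory's theory gives existence, uniqueness and $C^1$ dependence on the data, up to $H=0$.

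In the variables $\varrho=\xi/t$, $z$, $W$ and $Y=tH$, \eqref{avg} reads
\[
\dot\varrho=T/t,\qquad\dot z=m-zT/(t\varrho),\qquad\dot W=-2zk,\qquad\dot Y=(z^2k-S)/\varrho ,
\]
and $T/t\le M(\log t+|\log|Y||)/t$. We use $Y$ as the independent variable near its two simple zeros, and $s$ in between. As $t\to\infty$, the solutions then converge to those of \eqref{thin}, with $\varrho=1$, uniformly in $b$. This gives the existence and regularity statements and the limit of $w$. Since $\xi H=\varrho Y$ and $T\to\infty$ uniformly, it also gives $Z\to-\infty$.

By \eqref{dS} and \eqref{avg}, $\xi S$ is constant, so
\[
\xi S=\sigma,\qquad\xi^2\dot H+\tfrac12h\dot W=-\sigma .
\]
Let $\delta$ denote $\partial_b$ or $\partial_t$ at fixed $s\in(0,\nu)$. Differentiating these two relations and using \eqref{dS}, we get
\[
\delta\sigma=\xi\dot\xi\,\delta H-\xi\dot H\,\delta\xi+\tfrac12(\dot h\,\delta W-\dot W\delta h),\qquad
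-\delta\sigma=\xi^2\delta\dot H+2\xi\dot H\,\delta\xi+\tfrac12(h\,\delta\dot W+\dot W\delta h).
\]
Their sum says that $\frac12h\,\delta W+\xi^2\delta H+\xi H\,\delta\xi-\delta\zeta$ does not depend on $s$. Consider, in the variables $(b,t,s)$, the form
\[
\vartheta=\sigma\,ds+\tfrac12h\,dW+\xi^2dH+\xi H\,d\xi-d\zeta .
\]
Its $ds$ coefficient is zero, and the other two are independent of $s$. So it has the same pull-back to every graph $s=s(b,t)$. Take the two graphs given by $H=-\eta$, and let $\eta\downarrow0$. Near $s=0$ the pull-back tends to $0$, because $s=h=\zeta=0$ when $H=0$. Near $s=\nu$ it tends to $\sigma\,d\nu+\frac12N\,dw-dZ$. This proves \eqref{dZ}.
\end{proof}

We increase $t_0$ so that $w(b_1,t)<\omega<w(b_2,t)$ for $t\ge t_0$. Then we choose $t_1>t_0$ with $\max_bZ(b,t_1)<\min_bZ(b,t_0)$, and set $Q=[b_1,b_2]\times[t_0,t_1]$. The next lemma is what allows the number of rings to vary at fixed frequency.

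\begin{lemma}\label{vary}
Let $\Sigma\subset Q\cap\{w=\omega\}$ be a compact connected set that meets both $\{t=t_0\}$ and $\{t=t_1\}$. Then $\nu$ is not constant on $\Sigma$.
\end{lemma}

\begin{proof}
Suppose it is, and let $x,x'\in\Sigma$. By \eqref{dZ},
\[
Z(x')-Z(x)=\int_{[x,x']}(\sigma-\sigma(x))\,d\nu+\tfrac12(N-N(x))\,dw .
\]
By Rolle's theorem, the derivatives of $\nu$ and $w$ along the segment each vanish somewhere on it. So they are uniformly $o(1)$ as $|x-x'|\to0$. Since $\sigma$ and $N$ are Lipschitz, $|Z(x')-Z(x)|=o(|x-x'|^2)$ uniformly on $\Sigma$. Cover $Q$ by $O(n^2)$ squares of side $1/n$ and let $n\to\infty$. It follows that the interval $Z(\Sigma)$ has measure zero. So $Z$ is constant on $\Sigma$, contrary to the choice of $t_1$.
\end{proof}

\subsection{The shooting argument}

For $(b,t)\in Q$ we solve \eqref{ode} with
\[
u(0)=e^{-t\sqrt b/\e},\qquad u'(0)=z(0)=0,\qquad W(0)=b .
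\]
The usual integral formulation gives a unique regular solution, which depends continuously on $(b,t)$. In \eqref{ode} and in the definition of $H$ we allow $\mu$ to be replaced by $\mu_\e\ge0$, with $\mu_\e\to\mu$. All limits below are taken as $\e\to0$.

If $(W,z)$ ranges in a bounded set with $W\ge c$, there is $\alpha>0$ such that $v=f^{-1}(u)$ satisfies
\begin{equation}\label{lin}
\alpha^2v\le v''+v'/r\le Mv\qquad\hbox{wherever $u$ is positive and small.}
\end{equation}
We call $r_j$ a \emph{peak} if $u'(r_j)=0$ and $u(r_j)$ is the larger turning point of the frozen orbit. We write $X_j=X(r_j)$ and $H_j=H(r_j)$. Let $(r_j,\bar r_j)$ be the maximal interval on which $u>0>u'$, and let $\bar H_j$ be the limit of $H$ at $\bar r_j$.

\begin{lemma}\label{step}
Let $\mathcal K$ be a compact subset of $\{X:\xi>0,\ (W,z,H)\in\mathcal O\}$. The following statements hold uniformly for peaks with $X_j\in\mathcal K$.
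\begin{enumerate}
\item On $(r_j,\bar r_j)$ the functions $h,W,H$ vary by $O(\e)$, and $\bar H_j=H_j+\frac\e2\Phi_4(X_j)+o(\e)$.
\item If $\bar H_j>0$, then $\bar r_j$ is a simple zero of $u$. If $\bar H_j<0$, it is a nondegenerate positive minimum. If $\bar H_j=0$, then $\bar r_j=\infty$ and $u+|u'|\le Me^{-\alpha(r-r_j)}$.
\item If $\bar H_j\le-\e^2$, the next critical point after $\bar r_j$ is a nondegenerate peak $r_{j+1}$, with $r_{j+1}-r_j\le M(1+|\log|\bar H_j||)$. On $(r_j,r_{j+1})$ the functions $h,W,H$ vary by $O(\e)$. The relation
\[
X_{j+1}-X_j=\e\Phi(X_j)+o(\e)
\]
holds in the last three components. It also holds in the first if $H_j$ stays away from $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider sequences along which $X_j$ converges. Note that $1/r=O(\e)$ for $r\ge r_j$. If the limit of $H_j$ is negative, $u(r_j+\cdot)$ converges in $C^2$ on bounded intervals to a periodic orbit, and everything follows from \eqref{slow}. Otherwise it converges to the homoclinic orbit. We must then control the passage through $\{v\le\delta\}$, for a small fixed $\delta$.

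Suppose that the descent enters this region at $r_\delta$. By \eqref{lin}, $v''\ge\alpha^2v$ on $(r_\delta,\bar r_j)$. So $|v'|$ decreases from $|v'(r_\delta)|\le M\delta$, and
\[
\alpha^2\int v\,dr\le|v'(r_\delta)|,\qquad\alpha^2\int(r-r_\delta)v\,dr\le\delta,\qquad\int v'^2dr\le\delta|v'(r_\delta)| .
\]
By \eqref{slow}, $h,W,H$ vary by at most $M\e\delta^2$ on this interval. In particular \eqref{lin} remains valid throughout. Letting $\delta\to0$ after $\e\to0$ gives (i), because the homoclinic orbit is even.

At a zero of $u$ we have $u'\neq0$ by uniqueness, so $H>0$. At a small positive critical point we have $u''>0$ and $H=-P/2<0$. If $\bar r_j=\infty$, then $v$, $v'$ and $H$ tend to $0$. In that case $v'^2-\alpha^2v^2$ is nonincreasing, so $v'\le-\alpha v$, and $|v'(r)|\le v(r-1)$ by convexity. This proves (ii).

In case (iii), $v(\bar r_j)\ge c|\bar H_j|^{1/2}$. The function $\psi=v'/v$ vanishes at $\bar r_j$ and satisfies $\alpha^2\le\psi'+\psi^2+\psi/r\le M$. Hence, until $v$ reaches $\delta$, we have $0<\psi\le M$, and $\psi\ge c$ for $r\ge\bar r_j+1$. The ascent to $\delta$ therefore has length at most $M(1+|\log|\bar H_j||)=o(1/\e)$, and $\int(v^2+v'^2)\le M\delta^2$ on it. At its end $X=X_j+o(1)$. From there the solution follows the homoclinic orbit up to the next peak, and (iii) follows from \eqref{slow}.
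\end{proof}

\begin{proposition}\label{count}
For small $\e$ there is a function $n_\e:Q\to\frac12\mathbb N$ such that $\e n_\e\to\nu$ uniformly and, for each integer $n$:
\begin{enumerate}
\item the sets $\{n_\e\le n\}$ and $\{n_\e\ge n+1\}$ are open in $Q$;
\item on the compact set $\mathcal H_n=\{n_\e=n+\frac12\}$, the function $u$ is positive, decays exponentially with $u'$, has exactly $n$ local maxima, and satisfies $\int_0^\infty rH\,dr<0$;
\item $W(\infty)$ is continuous on $\mathcal H_n$, and $W(\infty)=w+o(1)$ there, uniformly in $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Uniformity in $(b,t)$ is obtained by arguing along convergent sequences in $Q$. We apply Lemma \ref{step} on a compact neighbourhood $\mathcal K$, relative to $\{H\le0\}$, of the union of the orbits of Lemma \ref{orb} with $(b,t)\in Q$.

\textbf{Step 1:} the first peak. Until $v$ reaches $\delta$, and as long as $(W,z)$ is within $\delta$ of $(b,0)$, we have
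\[
|\psi'+\psi^2+\psi/r-b|\le\eta,\qquad\psi(0)=0,
\]
where $\eta\to0$ as $\delta\to0$. By comparison with the modified Bessel equation, $0<\psi\le M\min\{r,1\}$, and $\psi=\sqrt b+O(\eta)$ for large $r$. Thus $\int(v^2+v'^2)\le M\delta^2$. This gives $z=O(\e)$ and $W=b+O(\e^2)$, so the condition on $(W,z)$ persists.

It follows that $v$ reaches $\delta$ when $\e r=t+O(\eta)+o(1)$, and that $v\le e^{-c/\e}$ for $\e r\le t/2$. After reaching $\delta$, the solution follows the homoclinic orbit to a first peak $r_1$. Integrating \eqref{slow} and letting $\delta\to0$, we find
\[
X_1=(t,0,b,0)+o(1),\qquad H_1=-\frac{\e}{2t}S_0(b,0)+o(\e).
\]

\textbf{Step 2:} the peaks follow \eqref{avg}. Near $(t,0,b,0)$ we have $\Phi_4\le-c$. Fix a small $\eta>0$. By induction, Lemma \ref{step} gives, for $\e j\le\eta$,
\[
H_j,\bar H_j\le-c\e j,\qquad|X_{j+1}-X_j|\le M\e(1+|\log(\e j)|).
\]
Indeed these increments add up to $O(\eta|\log\eta|)$, so $X_j$ stays near its initial value. The polygons $\e j\mapsto X_j$ are equicontinuous. Each of their limits has $H<0$ for $s>0$ and solves \eqref{avg}, so it is the solution of Lemma \ref{orb}. On $[\eta,\nu-\eta]$ this solution has $H\le-c_\eta<0$. There Lemma \ref{step}(iii) is a consistent Euler scheme for a smooth field. So the polygons converge uniformly on $[0,\nu-\eta]$.

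\textbf{Step 3:} the last peak. Let $\gamma=\frac12\dot H(\nu)>0$, a continuous function on $Q$. Suppose that $X_j$ lies in a small fixed neighbourhood of $X(\nu)$ and $H_j\le0$. By Lemma \ref{step}, the step from $H_j$ to $\bar H_j$ raises $H$ by an amount between $0.9\,\e\gamma$ and $1.1\,\e\gamma$. So does the step from $\bar H_j$ to $H_{j+1}$, if $\bar H_j\le-\e^2$.

Let $\ell$ be the first index $j\ge\nu/(2\e)$ with $H_j\ge-\frac52\e\gamma$. For $(\nu-\eta)/\e\le j<\ell$, the numbers $\bar H_j$ lie in $[-M\eta,-\e\gamma]$ and increase by at least $\e\gamma$ at each step. So there are $O(\eta/\e)$ such steps, and by Lemma \ref{step}(iii) they move $X_j$ by $O(\eta|\log\eta|)$ in total. Hence $X_j$ stays in the neighbourhood, $\ell$ exists, and $H_\ell<0$. Since $\eta$ is arbitrary, $\e\ell\to\nu$ and $X_\ell\to X(\nu)$.

We define $n_\e=\ell$, $\ell+\frac12$ or $\ell+1$, according as $\bar H_\ell$ is positive, zero or negative.

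\textbf{Step 4:} proof of (i). All critical points of $u$ in $[0,r_\ell]$ are nondegenerate, so they move continuously with $(b,t)$. If $H_\ell>-\frac52\e\gamma$, then $\ell$ is locally constant. Simple zeros and nondegenerate minima persist. So $n_\e$ is locally constant if it is an integer, and changes locally by at most $\frac12$ otherwise.

If $H_\ell=-\frac52\e\gamma$, then at this and all nearby parameters $\bar H_\ell<-\e\gamma$ and $\bar H_{\ell+1}>0$, because $3\cdot0.9>\frac52$. The last index at a nearby parameter is $\ell$ or $\ell+1$, and in both cases $n_\e=\ell+1$. This proves (i).

\textbf{Step 5:} proof of (ii) and (iii). On $\mathcal H_n$ we have $\ell=n$ and $\bar H_n=0$. All the assertions except the sign of $\int rH$ follow from Lemma \ref{step}(i) and (ii), since the decay is uniform.

On $(0,r_n)$ we have $r\le M/\e$ and $H\le M\e$. By Step 2, $rH\le-c/\e$ on a subinterval of length $c/\e$. The interval $(r_n,\infty)$ contributes $O(1/\e)$. Hence $\int_0^\infty rH\,dr\le-c\e^{-2}+M\e^{-1}<0$.
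\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) The sets $\mathcal H_n$ are compact and disjoint, and only finitely many are nonempty. By Tietze's theorem, applied to $W(\infty)-w$, there are continuous functions $w_\e$ on $Q$ that equal $W(\infty)$ on each $\mathcal H_n$ and converge uniformly to $w$. For small $\e$ we have $w_\e<\omega$ on $\{b=b_1\}$ and $w_\e>\omega$ on $\{b=b_2\}$. The closed set $\{w_\e=\omega\}$ separates these two sides of $Q$. It therefore contains a compact connected set $\Sigma_\e$ joining the other two sides.

Take any sequence $\e\to0$. Along a subsequence, $\Sigma_\e$ converges in the Hausdorff metric to a set $\Sigma$ as in Lemma \ref{vary}. Choose $\nu_1,\nu_2$ with $\min_\Sigma\nu<\nu_1<\nu_2<\max_\Sigma\nu$. For small $\e$ and every integer $n\in[\nu_1/\e,\nu_2/\e]$, the set $\Sigma_\e$ meets both open sets in Proposition \ref{count}(i). Being connected, it meets $\mathcal H_n$.

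At a point of $\Sigma_\e\cap\mathcal H_n$ we have $W(\infty)=\omega$. So $u\in\X$ is a positive solution of \eqref{eq} with exactly $n$ local maxima. By \eqref{poh} and \eqref{slow},
\[
I(u)=\tfrac12(\G-q\RR)=-\pi\int_0^\infty r^2H'\,dr=2\pi\int_0^\infty rH\,dr<0 .
\]
Thus every sequence $\e\to0$ has a subsequence along which such solutions exist for at least $(\nu_2-\nu_1)/\e-1$ values of $n$. Hence $\e$ times the number of these values has a positive lower limit as $\e\to0$. This proves (i).

(ii) The substitution $u(x)=\omega^{1/(p-1)}\tilde u(\sqrt\omega\,x)$ replaces $(\omega,\mu,q)$ by
\[
\Big(1,\ \mu\,\omega^{\frac2{p-1}},\ q\,\omega^{\frac{2(3-p)}{p-1}}\Big),
\]
and leaves $\lambda$ unchanged. We apply the preceding argument at frequency $1$, with $\e=\sqrt q\,\omega^{\frac{3-p}{p-1}}$ and $\mu_\e=\mu\,\omega^{\frac2{p-1}}\to0$. This is possible because $\omega_*=\infty$ in Lemma \ref{adm} when $p<3$ and $\mu=0$.
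\end{proof}

\end{document}
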